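# Average Sensitivity of Packing and Covering Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average sensitivity of an algorithm measures how far its output moves when a random item is deleted from the input. Kumabe and Yoshida showed that the knapsack problem can be approximated arbitrarily well with average sensitivity independent of the number $n$ of items.

We show that this fails when there are many resources, even for fractional solutions and any constant approximation ratio. For every $\delta>0$, every constant-factor approximation algorithm for packing linear programs, or for covering linear programs, has average sensitivity at least $n^{1/2-\delta}$ on instances of polynomial size. The exponent $1/2$ is optimal. The same tight exponent holds for multidimensional knapsack with large capacities, and for polylogarithmic approximation of set cover with quasi-polynomially many sets. We also prove that no set cover algorithm has both approximation ratio and average sensitivity polylogarithmic in the total input size. All lower bounds are unconditional and allow unlimited running time.

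## 1 Introduction

### 1.1 Background and Motivation

An allocation of resources is easier to carry out if the withdrawal of one request changes it only slightly. With a single resource, such stability costs almost nothing. Kumabe and Yoshida [8] obtain a $1-\epsilon$ fraction of the optimal knapsack value with average sensitivity $O(\epsilon^{-1}\log\epsilon^{-1})$. Most allocation problems involve many resources, and we study the two standard models for them.

In the *multidimensional knapsack problem*, we are given a set $V$ of $n$ items and capacities $W\in\mathbb R_{\ge1}^d$. Item $i$ has a value $v(i)>0$ and a weight vector $w(i)\in[0,1]^d$. We maximize $\sum_i v(i)x_i$ subject to $\sum_i x_iw(i)\le W$ and $x\in\{0,1\}^V$.

In the *set cover problem*, we are given a set $V$ of $n$ elements and $m$ named sets whose union is $V$. We minimize $\sum_Sx_S$ subject to $\sum_{S\ni i}x_S\ge1$ for all $i\in V$ and $x\in\{0,1\}^m$.

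Replacing $\{0,1\}$ by $[0,1]$ gives the *fractional* problems, which are packing and covering linear programs (LPs). We write $\mathrm{opt}$ and $\mathrm{fopt}$ for the integral and fractional optima.

Let $\mathcal A(V)$ be the output distribution of an algorithm $\mathcal A$. Its *average sensitivity* [14] on $V$ is
$$\frac1{|V|}\sum_{i\in V}\mathrm{EM}\bigl(\mathcal A(V),\mathcal A(V\setminus\{i\})\bigr).$$
Here the earth mover's distance $\mathrm{EM}$ is the infimum of $\mathbb E\|x-x'\|_1$ over all couplings. For integral solutions, the $\ell_1$ distance is the Hamming distance. A deleted item has $x_i=0$. A deleted element is removed from every set, and the sets keep their names.

Known lower bounds for set cover and constraint satisfaction [3, 4, 16] concern ratios better than those given by rounding the basic LP. They leave open the natural way to generalize [8], which is to solve the LP stably and then round it. Independent rounding preserves stability, so the central question is the following.

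> Can packing and covering LPs be approximated with small average sensitivity?

### 1.2 Our Contributions

We answer this question negatively and determine the exponent. For $\alpha\ge1$, an *$\alpha$-approximation algorithm* always outputs a feasible solution, with expected value at least $\mathrm{opt}/\alpha$ or expected cost at most $\alpha\cdot\mathrm{opt}$. In our lower bounds, the output may be fractional while being compared with the integral optimum. They therefore apply to both the integral and the fractional problems.

**Theorem 1.** For every $\delta>0$ there is a constant $A$ such that the following holds for all $\alpha\ge2$ and $n\ge\alpha^A$. Every $\alpha$-approximation algorithm for multidimensional knapsack has average sensitivity at least $n^{1/2-\delta}$ on some instance with at most $n$ items and $d\le n^{\alpha^A}$ constraints. This holds even if inputs are restricted to unit values, $0/1$ weights, and capacities at least $n^{1/A}\ln(dn)$.

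**Theorem 2.** For every $\delta>0$ there is a constant $A$ such that the following holds for all $\alpha\ge2$ and $n\ge\alpha^A$. Every $\alpha$-approximation algorithm for set cover has average sensitivity at least $n^{1/2-\delta}$ on some instance with at most $n$ elements and $m\le n^{\alpha^A}$ sets.

For constant $\alpha$, these instances have polynomial size, with degree depending on $\alpha$ and $\delta$. For polylogarithmic $\alpha$, they have quasi-polynomial size. In particular, no stable algorithm matches the $1+\ln n$ guarantee of the greedy set cover algorithm. If the number of sets or constraints is unrestricted, even the ratio $n^{1/A}$ is out of reach.

Standard regularization shows that the exponent $1/2$ is optimal in the polynomial and quasi-polynomial regimes.

**Theorem 3.** Let $0<\epsilon<1$.

- (a) Fractional multidimensional knapsack has an algorithm with value at least $(1-\epsilon)\mathrm{fopt}$ and average sensitivity $O(\sqrt{n/\epsilon})$, for any $d$. The same holds for the integral problem, in expectation, if all capacities are at least $36\epsilon^{-2}\ln(2dn)$.
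- (b) Fractional set cover has an algorithm with cost at most $\exp(\epsilon)\mathrm{fopt}$ and average sensitivity $O(\sqrt{\epsilon^{-1}n\log m})$. Integral set cover has an $O(\log n)$-approximation algorithm with average sensitivity $O(\sqrt{n\log m}\,\log n)$.

Theorem 2 does not exclude a ratio that depends on $m$, such as $O(\log n\log m)$. A second construction handles such ratios.

**Theorem 4.** There is $c>0$ such that the following holds for all large $N$. Suppose that a set cover algorithm has ratio at most $2^{c(\log N)^{1/13}}$ on instances with at most $N$ elements and at most $N$ sets. Then its average sensitivity on some such instance is at least $2^{c(\log N)^{1/13}}$.

We do not claim that Theorem 4 is tight. In particular, it remains open whether an $O(\log n)$-approximation needs polynomial sensitivity when $m$ is polynomial in $n$.

### 1.3 Related Work

#### 1.3.1 Stable Algorithms

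Varma and Yoshida [14] introduced average sensitivity for graph algorithms. Kumabe and Yoshida studied it for dynamic programming [7] and knapsack [8]. Regularized LPs have been used to stabilize cuts [10, 14], matchings [10, 15], covering problems [9] and packing integer programs [10]. The works [9, 10] perturb weights instead of deleting items. Square-root factors appear in [10, 15] when strong convexity is converted into an $\ell_1$ bound. Theorem 3 follows this method, and Theorems 1 and 2 show that in our model no other method avoids the square root.

#### 1.3.2 Lower Bounds

Fleming and Yoshida [4] proved polynomial worst-case sensitivity bounds for constraint satisfaction using PCPs. Yoshida and Zhang [16] obtained linear bounds, including averaged ones, from locally testable codes.

The closest work is by Fleming, Hopkins and Yoshida [3]. They show that, for some constant $\beta>0$, a $\log^\beta n$-approximation of set cover with $O(n)$ sets has worst-case sensitivity $n^{\Omega(1)}$ under changes of one incidence. They also identify $\ln\Delta$ as the threshold for stable approximation of dominating set at constant degree $\Delta$. Theorem 2 uses more sets than [3]. In return, it applies to every polylogarithmic ratio, to fractional solutions and to random deletions, and it has the optimal exponent.

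#### 1.3.3 Online and Dynamic Algorithms

Small average sensitivity yields small recourse under random arrivals [8]. Our results show that stability is much harder to achieve than small recourse. Set cover has a fully dynamic $O(\log n)$-approximation with constant amortized recourse [5]. The instances of Theorem 1 admit a $(1-o(1))$-competitive random-order online algorithm, which never revises a decision [6]. In contrast, our lower bounds apply to the expected recourse of any dynamic algorithm whose output distribution depends only on the current instance.

#### 1.3.4 Techniques

Lemmas 6 and 7 use standard net and first-moment arguments. Our use of Gaussian integration by parts resembles fingerprinting arguments in differential privacy [2]. Section 6 uses a product construction in the spirit of parallel repetition [13]. Using the Hadamard transform to create correlations that are hard to see locally goes back at least to Aaronson's Forrelation problem [1].

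### 1.4 Organization

Section 2 collects basic facts. Section 3 constructs a linear system, from which Section 4 derives Theorems 1 and 2. Sections 5 and 6 prove Theorems 3 and 4.

## 2 Basic Facts about Average Sensitivity

We write $\|\cdot\|$ for the Euclidean norm and $\partial_gF=\langle\nabla F,g\rangle$ for the derivative along a vector $g$. Statements about derivatives of Lipschitz functions hold almost everywhere.

Each lower bound uses the instances obtained by restricting one fixed instance to subsets $V$ of its ground set $U$. For a finite set $O$, call $f:2^U\to\mathbb R_{\ge0}^O$ *$s$-stable* if
$$\sum_{i\in V}\|f(V)-f(V\setminus\{i\})\|_1\le s|V|\qquad\text{for all }V\subseteq U.$$
If an algorithm has average sensitivity at most $s$ on all these instances, then its mean output is $s$-stable by Jensen's inequality. The mean output is also a feasible fractional solution that meets the approximation guarantee. Discarding coordinates or scaling down preserves $s$-stability.

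The next lemma bounds how fast a stable output can respond to a change in the input distribution. Each output coordinate may use its own direction.

**Lemma 5.** Let $f$ be $s$-stable. Given a parameter vector $z$, let $V$ contain each $i\in U$ independently with probability $\phi_i(z)$, where $\phi_i$ is Lipschitz. Put $F(z)=\mathbb E[f(V)\mid z]$. Suppose that vectors $g_o$ satisfy $|\partial_{g_o}\phi_i|\le\eta\phi_i$ for all $o\in O$ and $i\in U$. Then
$$\sum_{o\in O}|\partial_{g_o}F_o(z)|\le\eta s\,\mathbb E\bigl[|V|\bigm| z\bigr].$$

*Proof.* Fix $z$. The function $F_o$ is multilinear in the $\phi_i$, so
$$|\partial_{g_o}F_o|\le\eta\sum_{i\in U}\phi_i\,\mathbb E\bigl|f_o(V\cup\{i\})-f_o(V\setminus\{i\})\bigr|=\eta\,\mathbb E\sum_{i\in V}\bigl|f_o(V)-f_o(V\setminus\{i\})\bigr|.$$
The inequality is the chain rule, and the equality uses independence. Summing over $o$ proves the lemma. ∎

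Besides the Chernoff and Hoeffding bounds, we use the following standard facts.

- **(F1)** If $z\sim N(0,\sigma^2I)$ and $\Psi$ is Lipschitz, then $\mathbb E\,\partial_g\Psi=\sigma^{-2}\,\mathbb E[\Psi(z)\langle z,g\rangle]$.
- **(F2)** If $X_1,\dots,X_h$ are centered Gaussians of variance at most $\sigma^2$, then $\mathbb E\max_j|X_j|\le\sigma\sqrt{2\ln(2h)}$.
- **(F3)** If $X\sim N(0,1)$ and $\varphi$ is Lipschitz, then $\mathbb E|\varphi(X)-\mathbb E\varphi(X)|\le2\,\mathbb E|\varphi'(X)|$ [12].
- **(F4)** For $\gamma\le R$, a ball or sphere of radius $R$ in $\mathbb R^k$ has a $\gamma$-net of size at most $(3R/\gamma)^k$.
- **(F5)** For set cover, $\mathrm{opt}\le(1+\ln n)\,\mathrm{fopt}$ [11].

## 3 A Linear System with Almost Invisible Directions

### 3.1 Technical Overview and Parameters

We hide a vector $z_p\in\mathbb R^k$ at each vertex $p$ of a bipartite graph. For each edge $e=pq$, the instance reveals only a noisy version of the difference $M_{p,e}z_p-M_{q,e}z_q\in\mathbb R^2$. The linear maps $M_{p,e}$ have two properties.

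First, linear inequalities can expose wrong guesses. At a left vertex, any nonzero error is mapped close to the horizontal axis on almost all edges. At a right vertex, it is mapped close to the vertical axis. Hence the errors at the two ends of a typical edge cannot agree, even in distribution. This forces every approximate solution, fractional or not, to put substantial weight on accurate guesses.

Second, we can move any one $z_p$ by about one unit, and adjust the other vectors, so that each revealed difference moves by only about $n^{-1/2}$. By Lemma 5, an output that follows this motion must have average sensitivity about $\sqrt n$.

We now fix the parameters for Sections 3 and 4. Assume $\delta<1/2$, and choose a positive integer $K$ with
$$\frac{K/2-58}{K+59}\ge\frac12-\delta.$$
Let $\lambda=\max\{\lambda_0,\lceil16\alpha\rceil\}$, where $\lambda_0$ is a sufficiently large integer depending only on $K$. Let $T$ be the largest integer with $\lambda^{T(K+58)}\le n$, and put
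$$k=\lambda^K,\qquad r=\lambda^{K+3},\qquad\Lambda=\lambda^T,\qquad\nu=\Lambda^{K+7},\qquad Z=2\lambda\sqrt k,\qquad\theta=\lambda^2/\sqrt k.$$
Since $\alpha\ge2$, we have $\lambda\le\alpha^{O_K(1)}$. We can therefore choose $A\ge K+59$, depending only on $\delta$, so that $k+1\le\alpha^A$ and so that $n\ge\alpha^A$ implies $T\ge K+58$. Then
$$\Lambda\ge\lambda^{55}r,\qquad\Lambda^{K+58}\le n\le\Lambda^{K+59},\qquad\Lambda^{K/2-58}\ge n^{1/2-\delta}.\tag{1}$$
We use the first inequality and the size of $\lambda_0$ freely to absorb lower-order factors.

### 3.2 Vectors and Graph

**Lemma 6.** There are $a_1,b_1,\dots,a_r,b_r\in\mathbb R^k$ with the following properties.

- (a) Their squared norms lie in $[k/2,2k]$, and any two of them have inner product at most $\sqrt{\lambda k}$ in absolute value.
- (b) For every $u\in\mathbb R^k$, all but at most $4r/\lambda$ indices $j$ satisfy $\lambda|\langle a_j,u\rangle|-|\langle b_j,u\rangle|\ge\|u\|$.

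*Proof.* Take independent standard Gaussian vectors. Property (a) fails with probability at most $4r\exp(-\Omega(k))+4r^2\exp(-\lambda/4)<1/2$.

Fix a unit vector $u$. Then $X=\langle a_j,u\rangle$ and $Y=\langle b_j,u\rangle$ are independent standard Gaussians. The density of $|X|$ is at most $1$, so
$$\Pr[\lambda|X|-|Y|<2]\le(2+\mathbb E|Y|)/\lambda\le3/\lambda.$$
By Hoeffding's inequality, this event occurs for more than $4r/\lambda$ indices with probability at most $\exp(-2r/\lambda^2)=\exp(-2\lambda k)$.

By (F4), the unit sphere has a $1/(3\lambda\sqrt k)$-net of size at most $\exp(\lambda k)$. Hence, with positive probability, (a) holds and every net point has at most $4r/\lambda$ such indices. Under (a), the function $u\mapsto\lambda|\langle a_j,u\rangle|-|\langle b_j,u\rangle|$ is $3\lambda\sqrt k$-Lipschitz. This gives (b) for unit vectors, and homogeneity gives it for all $u$. ∎

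A walk is *non-backtracking* if it never uses the same edge twice in succession.

**Lemma 7.** There is a bipartite multigraph with $\nu$ vertices on each side, whose edges are partitioned into $r$ perfect matchings, with the following property. For all vertices $p,q$ and all $1\le t\le T$, at most $\lambda^t$ non-backtracking walks of length $t$ go from $p$ to $q$.

*Proof.* Take $r$ independent uniformly random perfect matchings. The *color* of an edge is the index of its matching. The *excess* of a connected graph is its number of edges minus its number of vertices plus one. Put $\ell=(K+1)T$.

We first count connected subgraphs with excess $K$ and at most $\ell$ edges. Such a subgraph on $h$ vertices is specified by:

- the shape of a rooted spanning tree, in at most $4^\ell$ ways;
- the names of its vertices, in at most $2\nu^h$ ways;
- the $K$ remaining edges, in at most $\ell^{2K}$ ways;
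- the edge colors, in at most $r^\ell$ ways.

It is present with probability at most $(2/\nu)^{h-1+K}$. Summing over $h\le\ell$, the expected number of these subgraphs is at most
$$2\ell^{2K+1}(8r)^\ell\nu^{1-K}\le2\ell^{2K+1}\Lambda^{11-K}<1.$$
Fix a graph with no such subgraph. Deleting an edge on a cycle lowers the excess by one, so every connected subgraph with at most $\ell$ edges has excess less than $K$.

Now fix $p,q,t$, and let $H$ be the union of the walks in question. Build $H$ one walk at a time, skipping walks that bring no new edge. Each walk after the first increases the excess. Otherwise, its new edges would form trees hanging from the previous union, and the walk would backtrack at a leaf.

Thus at most $K$ walks are used, and $H$ has excess at most $K-1$. Hence $\sum_{u\in H}(\deg_Hu-2)\le2K-4$. Only $p$ and $q$ can have degree one, so all degrees in $H$ are at most $2K\le\lambda$. The bound follows. ∎

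Fix this graph, with vertex set $P$ and edge set $E$. For an edge $e$ of color $j$ and an endpoint $p$, define $M_{p,e}:\mathbb R^k\to\mathbb R^2$ and $\psi_p:\mathbb R^2\to\mathbb R$ by
$$\begin{aligned}
M_{p,e}u&=(\lambda\langle a_j,u\rangle,\ \langle b_j,u\rangle),&\psi_p(y)&=|y_1|-|y_2|&&\text{if $p$ is on the left,}\\
M_{p,e}u&=(\langle b_j,u\rangle,\ \lambda\langle a_j,u\rangle),&\psi_p(y)&=|y_2|-|y_1|&&\text{if $p$ is on the right.}
\end{aligned}$$
Each $M_{p,e}$ has operator norm at most $Z$. Each $\psi_p$ is $2$-Lipschitz, and $\psi_p=-\psi_q$ for adjacent $p,q$. By Lemma 6(b), for every $p$ and $u$,
$$\psi_p(M_{p,e}u)\ge\|u\|\quad\text{for all but at most $4r/\lambda$ edges $e$ at $p$.}\tag{2}$$
For $z\in(\mathbb R^k)^P$ and an edge $e=pq$ with $p$ on the left, put
$$(Bz)_e=M_{p,e}z_p-M_{q,e}z_q.$$

### 3.3 Almost Invisible Directions

We first show that a vertex can match a given change on one edge while barely affecting its other edges.

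**Lemma 8.** For every vertex $p$, edge $e$ at $p$, and $y\in\mathbb R^2$, there is $u\in\mathbb R^k$ such that $M_{p,e}u=y$, $\|u\|\le8\|y\|/\sqrt k$, and $\|M_{p,e'}u\|\le\theta\|y\|$ for every other edge $e'$ at $p$.

*Proof.* Let $j$ be the color of $e$. By Lemma 6(a), the Gram matrix of $a_j,b_j$ has eigenvalues at least $k/4$. Thus $M_{p,e}u=y$ has a solution $u=\beta a_j+\beta'b_j$ with $|\beta|+|\beta'|\le4\sqrt2\|y\|/k$. This gives the bound on $\|u\|$. Since $e'$ has a different color,
$$\|M_{p,e'}u\|\le\sqrt2\lambda(|\beta|+|\beta'|)\sqrt{\lambda k}\le8\lambda^{3/2}\|y\|/\sqrt k\le\theta\|y\|.\qquad∎$$

Repeating this correction to depth $T$ gives the directions we need.

**Lemma 9.** For every vertex $p$ and color $j$, there is $g\in(\mathbb R^k)^P$ with
$$\langle a_j,g_p\rangle\ge1,\qquad\|g\|\le\Lambda^5,\qquad\max_{e\in E}\|(Bg)_e\|\le\Lambda^{4-K/2}.$$

*Proof.* All walks in this proof are non-backtracking and start at $p$. Assign $u_\emptyset=a_j/\|a_j\|$ to the empty walk. Suppose that $\omega$ extends $\omega'$ by an edge $e$ from $q$ to $q'$. Put $y_\omega=M_{q,e}u_{\omega'}$, and let $u_\omega$ be the vector given by Lemma 8 for $q'$, $e$ and $y_\omega$. By induction, a walk of length $t\ge1$ satisfies
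$$\|y_\omega\|\le Z\theta^{t-1},\qquad\|u_\omega\|\le16\lambda\theta^{t-1}.$$
Let $g_q$ be the sum of $u_\omega$ over the walks of length at most $T-1$ that end at $q$.

A nonempty walk ending at $p$ has length at least two. By Lemma 7,
$$\|g_p-u_\emptyset\|\le\sum_{t\ge2}16\lambda^{t+1}\theta^{t-1}\le32\lambda^3\theta\le\tfrac12.$$
Hence $\langle a_j,g_p\rangle\ge\|a_j\|/2\ge1$.

There are at most $r^t$ walks of length $t$, and at most $\lambda^t$ of them end at any one vertex. Their contribution to $g$ therefore has norm at most
$$(r\lambda)^{t/2}\cdot16\lambda\theta^{t-1}=(16\lambda/\theta)\lambda^{4t}\le\Lambda\lambda^{4t}.$$
Summing over $t<T$ gives $\|g\|\le\Lambda^5$.

Finally, fix an edge $e=qq'$ and a walk $\omega$ ending at $q$. The vector $M_{q,e}u_\omega$ equals $y_\omega$ if the last edge of $\omega$ is $e$, and equals $y_{\omega e}$ otherwise. So $M_{q,e}g_q$ is the sum of $y_\omega$ over two groups of walks with last edge $e$: all those of length less than $T$, and those of length $T$ that end at $q'$. The same holds with $q$ and $q'$ exchanged. The first group cancels in $(Bg)_e$, and Lemma 7 gives
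$$\|(Bg)_e\|\le2\lambda^TZ\theta^{T-1}=(2Z/\theta)\Lambda^{3-K/2}\le\Lambda^{4-K/2}.\qquad∎$$

## 4 Lower Bounds

In this section, we prove Theorems 1 and 2. Both use the same random set of *objects*, which serve as items in one problem and as elements in the other.

### 4.1 The Random Instance

Let $Y=\mathbb Z^2\cap[-\Lambda^{12},\Lambda^{12}]^2$ and $J=\Lambda^2$. An object $i$ consists of an edge $e=pq$, two points $y_{i,p},y_{i,q}\in Y$, and a copy number in $\{1,\dots,J\}$. The two points are guesses for $M_{p,e}z_p$ and $M_{q,e}z_q$. The set $U$ of all objects satisfies
$$|U|\le r\nu(3\Lambda^{12})^4J\le\Lambda^{51}\nu\le n.$$

Draw $z\in(\mathbb R^k)^P$ with independent $N(0,\Lambda^{20})$ coordinates. For an object $i$ on $e=pq$ with $p$ on the left, put
$$\rho_i(z)=\|y_{i,p}-y_{i,q}-(Bz)_e\|,\qquad\phi_i(z)=\min\{1,\exp(2-\rho_i(z))\}.$$
Given $z$, let $V$ contain each $i$ independently with probability $\phi_i(z)$.

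Call the outcome *good* if $\|z_p\|\le\Lambda^{11}$ for all $p$ and $\rho_i(z)\le\Lambda$ for all $i\in V$. By the $\chi^2$ tail bound and a union bound, this fails with probability at most
$$2\nu\,2^{k/2}\exp(-\Lambda^2/4)+|U|\exp(2-\Lambda)\le\tfrac12.$$

In a good outcome, rounding $M_{p,e}z_p$ to the nearest integer point gives a point of $Y$. Call an object *true* if both of its points are obtained in this way. Each edge has $J$ true objects. They satisfy $\rho_i(z)\le2$, so they belong to $V$.

Fix a $1/\Lambda$-net $C$ of the ball of radius $\Lambda^{11}$ in $\mathbb R^k$, with $|C|\le\Lambda^{13k}$. For $p\in P$ and $c\in C$, define
$$S_{p,c}=\{i\in U:\ \text{the edge $e$ of $i$ is incident to $p$, and }\psi_p(y_{i,p}-M_{p,e}c)\le2\Lambda\}.$$
These sets do not depend on $z$. In a good outcome, let $c_p\in C$ be a point within distance $1/\Lambda$ of $z_p$. For $i\in V$ on $e=pq$, write $\Delta_{i,p}=y_{i,p}-M_{p,e}c_p$, and similarly for $q$. Since $Z\le\Lambda$,
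$$\|\Delta_{i,p}-\Delta_{i,q}\|\le\Lambda+2.\tag{3}$$

**Lemma 10.** In a good outcome, the following hold.

- (a) Every $i\in V$ on an edge $pq$ belongs to $S_{p,c_p}\cup S_{q,c_q}$.
- (b) If $\|c-z_p\|>3\Lambda$, then $S_{p,c}$ contains true objects of at most $4r/\lambda$ edges.

*Proof.* Since $\psi_q=-\psi_p$, inequality (3) gives $\psi_p(\Delta_{i,p})+\psi_q(\Delta_{i,q})\le2(\Lambda+2)\le4\Lambda$. One of the two terms is at most $2\Lambda$, which proves (a).

For (b), apply (2) with $u=z_p-c$. On all but at most $4r/\lambda$ edges at $p$, a true object satisfies $\psi_p(y_{i,p}-M_{p,e}c)\ge\|z_p-c\|-2>2\Lambda$. ∎

### 4.2 Average Sensitivity

The next lemma shows that a stable output cannot put much weight on accurate guesses about $z$.

**Lemma 11.** Let $f:2^U\to\mathbb R_{\ge0}^O$ be $s$-stable, with $\|f(V)\|_1\le\Lambda\nu$ for all $V$. Assign to each $o\in O$ a vertex $p_o$, a color $j_o$ and a real number $t_o$. Call $o$ *accurate* if $|\langle a_{j_o},z_{p_o}\rangle-t_o|<\Lambda^2$. Suppose that
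$$\sum_{o\text{ accurate}}f_o(V)\ge\nu/2$$
in every good outcome. Then $s\ge n^{1/2-\delta}$.

*Proof.* Put $F(z)=\mathbb E[f(V)\mid z]$. Let $g_o$ be the vector of Lemma 9 for $p_o$ and $j_o$. Let $\chi_o(z)$ be $\langle a_{j_o},z_{p_o}\rangle-t_o$, truncated to $[-\Lambda^2,\Lambda^2]$. Then $\partial_{g_o}\chi_o\ge1_{o\text{ accurate}}$. Applying (F1) to $F_o\chi_o$ gives
$$\mathbb E[F_o1_{o\text{ accurate}}]\le\mathbb E[F_o\,\partial_{g_o}\chi_o]=\Lambda^{-20}\,\mathbb E[F_o\chi_o\langle z,g_o\rangle]-\mathbb E[\chi_o\,\partial_{g_o}F_o].$$
Good outcomes have probability at least $1/2$. Summing over $o$, we obtain
$$\frac\nu4\le\Lambda^{-17}\nu\;\mathbb E\max_o|\langle z,g_o\rangle|+\Lambda^2\,\mathbb E\sum_o|\partial_{g_o}F_o|.\tag{4}$$

There are at most $2\nu r$ distinct vectors $g_o$, and each $\langle z,g_o\rangle$ has standard deviation at most $\Lambda^{15}$. By (F2), the expected maximum is at most $\Lambda^{16}$. So the first term on the right of (4) is at most $\nu/\Lambda\le\nu/8$.

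For an object $i$ on an edge $e$, we have
$$|\partial_{g_o}\phi_i|\le\|(Bg_o)_e\|\,\phi_i\le\Lambda^{4-K/2}\phi_i.$$
By Lemma 5, the second term is at most $\Lambda^{6-K/2}s|U|\le\Lambda^{57-K/2}s\nu$. Therefore
$$s\ge\Lambda^{K/2-57}/8\ge n^{1/2-\delta},$$
where the last step uses (1). ∎

### 4.3 Set Cover

*Proof of Theorem 2.* The sets are the $S_{p,c}$ and, for each edge, the set of all objects on that edge. Their number is $2\nu|C|+r\nu\le n^{k+1}\le n^{\alpha^A}$. Each $V\subseteq U$ defines an instance by restriction. Let $x(V)$ be the mean output of the algorithm, and let $s$ be its largest average sensitivity on these instances.

Let $f$ be the restriction of $x$ to the coordinates $O=P\times C$. The edge sets always form a cover, so $\|f(V)\|_1\le\alpha r\nu\le\Lambda\nu$. For $o=(p,c)$, put $p_o=p$, $j_o=1$ and $t_o=\langle a_1,c\rangle$. If $\|c-z_p\|\le3\Lambda$, then $o$ is accurate, because $3\Lambda\sqrt{2k}<\Lambda^2$.

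Consider a good outcome. By Lemma 10(a), $\mathrm{opt}\le2\nu$, so $\|x(V)\|_1\le2\alpha\nu\le\lambda\nu/8$. Select one true object on each edge. An accurate set contains at most $r$ selected objects. Every other set contains at most $4r/\lambda$: for sets $S_{p,c}$ this is Lemma 10(b), and an edge set contains only one. Adding the covering constraints of the selected objects gives
$$r\nu\le r\sum_{o\text{ accurate}}f_o(V)+\frac{4r}\lambda\cdot\frac{\lambda\nu}8.$$
Thus the accurate sets have total weight at least $\nu/2$, and Lemma 11 applies. ∎

### 4.4 Multidimensional Knapsack

*Proof of Theorem 1.* The objects are items of value one. Define
$$S'_{p,c}=\{i\in S_{p,c}:\ \|y_{i,p}-M_{p,e}c\|>\Lambda^2/2\},$$
where $e$ is the edge of $i$. The constraints are
$$\sum_ix_i\le Jr\nu,\qquad\qquad\sum_{i\in S'_{p,c}}x_i\le\frac{4Jr}\lambda\quad(p\in P,\ c\in C).$$
Their number is $d\le n^{k+1}\le n^{\alpha^A}$. Every capacity is at least $k\Lambda^2$. This is at least $n^{1/A}\ln(dn)$, because (1) gives $n^{1/A}\le\Lambda$ and $\ln(dn)\le k\Lambda$.

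Define $x(V)$ and $s$ as before, and let $O=U$ and $f=x/J$. The first constraint gives $\|f(V)\|_1\le r\nu\le\Lambda\nu$. For an item $i$, let $p_i$ and $j_i$ be the left endpoint and the color of its edge. Let $t_i$ be the first coordinate of $y_{i,p_i}$ divided by $\lambda$.

Consider a good outcome. We claim that the $Jr\nu$ true items form a feasible solution. If $\|c-z_p\|>3\Lambda$, the constraint $(p,c)$ holds by Lemma 10(b). Otherwise, every true item at $p$ satisfies $\|y_{i,p}-M_{p,e}c\|\le3Z\Lambda+1\le\Lambda^2/2$, so none belongs to $S'_{p,c}$. This proves the claim, and hence
$$\|x(V)\|_1\ge Jr\nu/\alpha\ge16Jr\nu/\lambda.$$

Now let $i\in V$ be an inaccurate item on $e=pq$, with $p$ on the left. Then $\|y_{i,p}-M_{p,e}z_p\|\ge\Lambda^2$, so $\|\Delta_{i,p}\|\ge\Lambda^2-1$. By (3), both $\|\Delta_{i,p}\|$ and $\|\Delta_{i,q}\|$ exceed $\Lambda^2/2$. Lemma 10(a) now gives $i\in S'_{p,c_p}\cup S'_{q,c_q}$.

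Adding the $2\nu$ constraints $(p,c_p)$ shows that inaccurate items contribute at most $8Jr\nu/\lambda$ to $\|x(V)\|_1$. Therefore
$$\sum_{i\text{ accurate}}f_i(V)\ge8r\nu/\lambda\ge\nu/2,$$
and Lemma 11 applies. ∎

## 5 Upper Bounds

In this section, we prove Theorem 3. For the sensitivity bounds, we may assume $n\ge2$.

### 5.1 Multidimensional Knapsack

We add a quadratic regularizer and randomize its coefficient, in the way that thresholds are randomized in [8].

> **Algorithm 1.** Put $\Gamma=\epsilon\cdot\mathrm{fopt}(V)/|V|$, and draw $\gamma$ uniformly from $[\Gamma,2\Gamma]$. Output the fractional solution maximizing $\Phi(x)=\sum_iv(i)x_i-\frac\gamma2\|x\|^2$.

*Proof of Theorem 3(a).* The regularizer is at most $\gamma n/2\le\epsilon\cdot\mathrm{fopt}(V)$, which gives the approximation guarantee.

Fix $\gamma\ge\Gamma$. Let $x$ and $x^i$ be the maximizers for $V$ and $V\setminus\{i\}$. Then
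$$\frac\gamma2\|x-x^i\|^2\le\Phi(x)-\Phi(x^i)\le v(i)x_i.$$
The first inequality is strong concavity. The second holds because setting $x_i$ to zero gives a feasible solution for $V\setminus\{i\}$. Summing over $i$ gives $\sum_i\|x-x^i\|^2\le2n/\epsilon$. By Cauchy–Schwarz,
$$\frac1n\sum_i\|x-x^i\|_1\le\sqrt{2n/\epsilon}.$$

Let $\Gamma^i$ be the value of $\Gamma$ for $V\setminus\{i\}$. The two choices of $\gamma$ can be coupled to differ with probability at most
$$\frac{2|\Gamma-\Gamma^i|}\Gamma\le2\Bigl(1-\frac{\mathrm{fopt}(V\setminus\{i\})}{\mathrm{fopt}(V)}\Bigr)+\frac2{n-1}.$$
Deleting $i$ lowers $\mathrm{fopt}$ by at most the contribution of $i$ to a fixed optimal solution. Hence these probabilities sum to at most $6$. Any two solutions are within distance $n$, so the average sensitivity is at most $\sqrt{2n/\epsilon}+6$.

For the integral problem, run Algorithm 1 with $\epsilon'=\epsilon/3$. Select each item independently with probability $(1-\epsilon')x_i$, and output the empty set if the selection is infeasible. By the Chernoff bound, this happens with probability at most $d\exp(-\epsilon'^2\min_jW_j/2)\le1/n^2$.

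The resulting expected loss is at most $\mathrm{fopt}/n$, since each single item is feasible. A failure is possible only if $n>\min_jW_j\ge1/\epsilon'$. So the expected value is at least $(1-3\epsilon')\mathrm{fopt}$. Rounding with shared uniform thresholds does not increase the expected $\ell_1$ distance, and failures add $O(1)$. ∎

### 5.2 Set Cover

> **Algorithm 2.** Put $\beta=\epsilon/\ln(3m)$. Output the fractional cover minimizing $\Phi(x)=\sum_Sx_S^{1+\beta}$.

*Proof of Theorem 3(b).* Let $x$ and $x^i$ be the outputs for $V$ and $V\setminus\{i\}$. Since $\|x\|_1\ge1$, Hölder's inequality gives
$$\|x\|_1\le\|x\|_1^{1+\beta}\le m^\beta\Phi(x)\le\exp(\epsilon)\,\mathrm{fopt}(V).$$

Raising one coordinate of $x^i$ to $1$ gives a cover of $V$, so $\Phi(x)\le\Phi(x^i)+1$. Put $u_S=\max\{x_S,x_S^i\}$. As $x$ also covers $V\setminus\{i\}$, first-order optimality of $x^i$ and Taylor's theorem give
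$$1\ge\Phi(x)-\Phi(x^i)\ge\frac\beta2\sum_{S:u_S>0}\frac{(x_S-x_S^i)^2}{u_S^{1-\beta}}.$$
By Cauchy–Schwarz and Hölder's inequality,
$$\|x-x^i\|_1^2\le\frac2\beta\sum_Su_S^{1-\beta}\le\frac2\beta m^\beta\|u\|_1^{1-\beta}=O(n/\beta).$$

For the integral problem, take $\epsilon=1/2$ and select each $S$ independently with probability $\min\{1,x_S\ln(2n)\}$. For each uncovered element, add the first set containing it. This adds at most $1/2$ a set in expectation, so the ratio is $O(\log n)$. With shared thresholds, the expected distance between the two outputs is at most
$$\ln(2n)\|x-x^i\|_1+\ln\Bigl(\frac n{n-1}\Bigr)\|x^i\|_1+1=O(\sqrt{n\log m}\,\log n).\qquad∎$$

## 6 Set Cover with Few Sets

In this section, we prove Theorem 4. The notation is independent of Sections 3 and 4. The instance will force every good cover to reveal information about the Hadamard transform of a hidden Gaussian vector.

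Let $T$ be a large integer, and put $D=T^{12}$, $\alpha=2^{T/10}$ and $J=2^{T/5}$. All asymptotics are for $T\to\infty$.

### 6.1 The Random Instance

**The linear system.** Let $P=\{0,\dots,T\}\times\{0,1\}^T$, divided into *layers* by the first coordinate. Let $H_t$ be the orthogonal matrix on $\mathbb R^{\{0,1\}^T}$ that applies $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to bit $t$. The matrix $H=H_T\cdots H_1$ is orthogonal and has entries $\pm2^{-T/2}$.

Draw a standard Gaussian vector $\xi\in\mathbb R^{\{0,1\}^T}$. Define $z\in\mathbb R^P$ layer by layer, by $z^{(0)}=\xi$ and $z^{(t)}=H_tz^{(t-1)}$. Define $B\in\mathbb R^{P\times P}$ by $(Bu)^{(0)}=u^{(0)}$ and $(Bu)^{(t)}=u^{(t)}-H_tu^{(t-1)}$. Then
$$Bz=(\xi,0,\dots,0),\qquad B^\top z=(0,\dots,0,z^{(T)}).\tag{5}$$
Let $r_e$ and $r'_p$ be the numbers of nonzero entries in row $e$ and column $p$. Both equal $3$, except that rows in layer $0$ and columns in layer $T$ contain only their diagonal entry. There are $I=(3T+1)2^T$ nonzero entries in total.

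**Labels and tests.** Let $G=D^{-3}\mathbb Z\cap[-T,T]$. A *label* is a pair $a=(p,c)\in P\times G$. A *test* is a triple $b=(e,\sigma,y)\in P\times\{\pm1\}\times G$.

Define a distribution $\mu$ on tests, depending on $\xi$, as follows. Choose $e$ with probability $r_e/I$, and choose $\sigma$ uniformly. If $e$ is in layer $0$, choose $y$ with probability proportional to $\exp(-D^3|y-z_e|)$. Otherwise, set $y=0$. Put
$$\kappa(a,b)=1_{B_{ep}\ne0}\cdot\frac I{r_er'_p}\Bigl(1+\sigma\,\frac{B_{ep}c-y}{2T}\Bigr)\in[0,2I].$$
For each label $a$, the function $\mu^a(b)=\mu(b)\kappa(a,b)$ is also a distribution. It chooses $e$ uniformly among the rows with $B_{ep}\ne0$, then $y$ as above, and then $\sigma$ with mean $(B_{ep}c-y)/(2T)$.

For $D$-tuples $\mathbf a=((p_l,c_l))_l$ and $\mathbf b=((e_l,\sigma_l,y_l))_l$, define $\mu(\mathbf b)$, $\kappa(\mathbf a,\mathbf b)$ and $\mu^{\mathbf a}(\mathbf b)$ as products over the coordinates.

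**Elements and sets.** Put $Q=4(2I)^D$. The ground set $U$ consists of the pairs $(\mathbf b,\tau)$ with $\tau\in\mathbb Z_Q$. For each $\mathbf a$ and $\pi\in\mathbb Z_Q$, the set $S_{\mathbf a,\pi}$ contains $(\mathbf b,\tau)$ exactly when
$$\tau-\pi\in\{1,\dots,\lfloor4\kappa(\mathbf a,\mathbf b)\rfloor\}\pmod Q.$$
We also add all singletons. This set system does not depend on $\xi$, and it has $2^{O(T^{13})}$ elements and sets.

Given $\xi$, let $V$ contain each $(\mathbf b,\tau)$ independently with probability $J\mu(\mathbf b)\le J2^{-D}\le1$. Then $\mathbb E[|V|\mid\xi]=QJ$. Moreover, for any collection $\mathcal T$ of test tuples,
$$\mathbb E\Bigl[\bigl|\{(\mathbf b,\tau)\in V\cap S_{\mathbf a,\pi}:\mathbf b\in\mathcal T\}\bigr|\Bigm|\xi\Bigr]\le4J\mu^{\mathbf a}(\mathcal T).\tag{6}$$

Call $\xi$ *good* if $\|\xi\|^2\ge\frac34\cdot2^T$ and $|z_p|\le T$ for all $p$. This has probability $1-o(1)$. For good $\xi$ and $e$ in layer $0$,
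$$\Pr\bigl[|y-z_e|>1/D\bigm|e\bigr]\le|G|\exp(1-D^2),\qquad\text{and hence}\qquad\bigl|\mathbb E[y\mid e]-z_e\bigr|\le2/D.\tag{7}$$

### 6.2 Approximate Covers

**Lemma 12.** For good $\xi$, we have $\mathrm{opt}(V)\le QT^{14}$ with probability $1-o(1)$.

*Proof.* By (7) and a union bound, with probability $1-o(1)$ every layer-$0$ test occurring in $V$ satisfies $|y-z_e|\le1/D$.

Draw a label $a$ by choosing $p$ with probability $r'_p/I$ and letting $c$ be a nearest point of $G$ to $z_p$. By the first identity in (5), every test $b$ occurring in $V$ satisfies $\mathbb E_a\kappa(a,b)\ge1-1/(TD)$. For a tuple $\mathbf a$ of independent such labels and any $(\mathbf b,\tau)\in V$, we get $\mathbb E_{\mathbf a}\kappa(\mathbf a,\mathbf b)\ge1/2$. Hence $\mathbb E_{\mathbf a}\lfloor4\kappa(\mathbf a,\mathbf b)\rfloor\ge1$.

Giving each $S_{\mathbf a,\pi}$ the probability of $\mathbf a$ as its weight therefore yields a fractional cover of cost $Q$. Now apply (F5). ∎

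Call $S_{\mathbf a,\pi}$ *accurate* if those $p_l$ that lie in layer $T$ are distinct and
$$Y_{\mathbf a}:=\sum_{l:\,p_l\text{ in layer }T}c_lz_{p_l}>T^{10}.$$
The added singletons are never accurate.

**Lemma 13.** For good $\xi$, with probability $1-o(1)$, every fractional cover of $V$ of cost at most $\alpha QT^{14}$ has weight at least $Q/32$ on accurate sets.

*Proof.* Call $\mathbf b$, and each element $(\mathbf b,\tau)$, *typical* if

1. the rows $e_1,\dots,e_D$ are distinct;
2. $\sum_{l:\,e_l\text{ in layer }0}z_{e_l}^2\ge T^{11}/8$;
3. $\sum_l\sigma_lz_{e_l}\ge-T^8$.

Under $\mu$, the first condition fails with probability at most $3D^2/I$. The sums in the other two conditions have means $D\|\xi\|^2/I\ge3T^{11}/16$ and $0$. Their terms are bounded in absolute value by $T^2$ and $T$. By Hoeffding's inequality, $\mathbf b$ is typical with probability $1-o(1)$. Hence $V$ has at least $QJ/2$ typical elements with probability $1-o(1)$.

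We claim that $\mu^{\mathbf a}(\text{typical})\le\exp(-T^2/2)$ whenever $S_{\mathbf a,\pi}$ is not accurate. We may assume that this probability is positive. A column in layer $T$ meets only its own row, so the first condition shows that the $p_l$ in layer $T$ are distinct. Thus $Y_{\mathbf a}\le T^{10}$. A row in layer $0$ meets only its own column, so the second condition gives
$$\sum_{l:\,p_l\text{ in layer }0}z_{p_l}^2\ge T^{11}/8.$$
For a single label $a=(p,c)$, we have
$$\mathbb E_{\mu^a}[\sigma z_e]=\frac1{2Tr'_p}\Bigl(c\,(B^\top z)_p-\sum_{e:B_{ep}\ne0}z_e\,\mathbb E[y\mid e]\Bigr).$$
By (5) and (7), this equals $cz_p/(2T)$ in layer $T$, is at most $-z_p^2/(6T)+1/D$ in layer $0$, and is zero elsewhere. Under $\mu^{\mathbf a}$, the sum in the third condition therefore has mean at most
$$T^9/2-T^{10}/48+1\le-2T^8.$$
Hoeffding's inequality proves the claim.

Now apply (6), the Chernoff bound, and a union bound over the $2^{O(T^{13})}$ sets. With probability $1-o(1)$, every set contains at most $8J$ elements of $V$, and every inaccurate set contains at most $T^{14}$ typical elements of $V$.

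Let $w$ be the weight of the cover on accurate sets. Adding the constraints of the typical elements gives
$$QJ/2\le8Jw+\alpha QT^{28}.$$
Since $\alpha T^{28}\le J/4$, we obtain $w\ge Q/32$. ∎

### 6.3 Average Sensitivity

*Proof of Theorem 4.* Let $f$ be the mean output of an $\alpha$-approximation algorithm, and let $s$ be its largest average sensitivity on the instances $V\subseteq U$. Put $F(\xi)=\mathbb E[f(V)\mid\xi]$. By Lemmas 12 and 13,
$$\sum_o\mathbb E[F_o1_{o\text{ accurate}}]\ge Q/40,\tag{8}$$
where $o$ ranges over the sets that are accurate for some $\xi$.

For such a set $o=S_{\mathbf a,\pi}$, write $Y_{\mathbf a}=\langle h,\xi\rangle$. The vector $h$ is a combination of at most $D$ distinct rows of $H$, with coefficients in $[-T,T]$. Thus $0<\|h\|\le T^7$. By Cauchy–Schwarz, $g_o=h/\|h\|$ satisfies $\|g_o\|_\infty\le\sqrt D\,2^{-T/2}$.

Whether $o$ is accurate depends only on $\langle g_o,\xi\rangle$, and this event has probability at most $\exp(-T^6/2)$. Applying (F3) on each line parallel to $g_o$ gives
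$$\mathbb E[F_o1_{o\text{ accurate}}]\le\exp(-T^6/2)\,\mathbb EF_o+2\,\mathbb E|\partial_{g_o}F_o|.\tag{9}$$

For a single test, $|\partial_{g_o}\mu(b)|\le2D^3\|g_o\|_\infty\,\mu(b)$. Hence Lemma 5 applies with $\eta=D^52^{-T/2}$. Also, $\mathbb E\|F\|_1\le\alpha\,\mathbb E|V|=\alpha QJ$, since $\mathrm{opt}(V)\le|V|$. Combining these bounds with (8) and (9), we get
$$\frac Q{40}\le\exp(-T^6/2)\,\alpha QJ+2D^52^{-T/2}sQJ.$$
It follows that $s=\Omega(2^{3T/10}/D^5)$, and so $s\ge2^{T/10}$ for large $T$.

Given $N$, choose $T=\Theta((\log N)^{1/13})$ so that the set system has at most $N$ elements and at most $N$ sets. This proves the theorem. ∎

## References

1. S. Aaronson. BQP and the polynomial hierarchy. *STOC*, 2010.
2. C. Dwork, A. Smith, T. Steinke, J. Ullman, and S. Vadhan. Robust traceability from trace amounts. *FOCS*, 2015.
3. N. Fleming, M. Hopkins, and Y. Yoshida. Sensitivity and locality lower bounds via low-soundness label cover. arXiv:2604.02582, 2026.
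4. N. Fleming and Y. Yoshida. Sensitivity lower bounds for approximation algorithms. arXiv:2411.02744, 2024.
5. A. Gupta, R. Krishnaswamy, A. Kumar, and D. Panigrahi. Online and dynamic algorithms for set cover. *STOC*, 2017.
6. T. Kesselheim, K. Radke, A. Tönnis, and B. Vöcking. Primal beats dual on online packing LPs in the random-order model. *STOC*, 2014.
7. S. Kumabe and Y. Yoshida. Average sensitivity of dynamic programming. *SODA*, 2022.
8. S. Kumabe and Y. Yoshida. Average sensitivity of the knapsack problem. *ESA*, 2022. arXiv version, 2024.
9. S. Kumabe and Y. Yoshida. Lipschitz continuous algorithms for covering problems. *SODA*, 2025.
10. Q. C. Liu, G. Velegkas, Y. Yoshida, and F. Zhou. Pointwise Lipschitz continuous graph algorithms. arXiv:2405.08938, 2024.
11. L. Lovász. On the ratio of optimal integral and fractional covers. *Discrete Mathematics*, 13:383–390, 1975.
12. G. Pisier. Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Mathematics 1206, Springer, 1986.
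13. R. Raz. A parallel repetition theorem. *SIAM Journal on Computing*, 27(3):763–803, 1998.
14. N. Varma and Y. Yoshida. Average sensitivity of graph algorithms. *SODA*, 2021.
15. Y. Yoshida and Z. Zhang. Low-sensitivity matching via sampling from Gibbs distributions. *SODA*, 2026.
16. Y. Yoshida and Z. Zhang. Sensitivity lower bounds via locally testable codes. arXiv:2606.31657, 2026.
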